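# Uniqueness and multiplicity of radial bound states with many nodes for general nonlinearities on spherically symmetric manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki and Lions conjectured that, for some classes of nonlinearities, the equation $\Delta u+f(u)=0$ has exactly one radial bound state with $k$ nodes. For large $k$ we give a necessary and sufficient condition, assuming only regular behavior of $f$ at infinity and a generic condition on its zeros. If the potential $F=\int f$ has no barrier, the $k$-node bound state is unique and radially nondegenerate for all but finitely many $k$. If it has $m\ge1$ barriers, there are at least $ck^m$ such states. No convexity or monotonicity of $f$ is required. The uniqueness theorem also holds on spherically symmetric manifolds with a polynomial or an exponential end, with no curvature condition on compact sets.

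## 1. Introduction

The search for standing waves of nonlinear Schrödinger and Klein–Gordon equations leads to $\Delta u+f(u)=0$. On a manifold of dimension $n\ge2$ with metric $dr^2+\psi(r)^2g_{\mathbb S^{n-1}}$, the radial solutions are given by
$$u''+g(r)u'+f(u)=0,\qquad u(0)=\alpha,\quad u'(0)=0,\tag{1.1}$$
where $g=(n-1)\psi'/\psi$. A *$k$-node bound state* is a solution with exactly $k$ zeros that tends to $0$ at infinity. We write $B(k)$ for the number of those with $\alpha>0$.

Berestycki and Lions [4] conjectured that $B(k)=1$ on $\mathbb R^n$, at least for some classes of $f$. This paper asks which class it is. Let $F(s)=\int_0^sf$, and assume:

- **(f1)** $f\in C^1(\mathbb R)$ is odd, $f'(0)<0$, and $F$ is positive somewhere.
- **(f2)** Either $f<0$ near $+\infty$ (the *defocusing* case), or $f>0$ near $+\infty$ and $sf'(s)/f(s)\to p\in(0,\infty)$ with $(n-2)p<n+2$ (the *focusing* case).
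- **(f3)** If $s>0$, $f(s)=0$ and $F(s)\ge0$, then $F(s)>0$ and $f'(s)\ne0$.

The first two are regular versions of the hypotheses of [4], and the third is generic. A *barrier* is a zero $s>0$ of $f$ such that
$$F(t)<F(s)<\sup F\qquad\text{for all }0\le t<s .$$

**Theorem.** *On $\mathbb R^n$, $n\ge2$, let $f$ satisfy (f1)–(f3) and have $m$ barriers.*

1. *(Uniqueness.) If $m=0$, then $B(k)=1$ for all large $k$, and the $k$-node bound state is radially nondegenerate.*
2. *(Multiplicity.) If $m\ge1$, there is $c>0$ such that $B(k)\ge ck^m$ for all large $k$.*

Thus the conjecture holds for all but finitely many $k$ if and only if there is no barrier. The versions on manifolds, which include hyperbolic space in the first case, are Theorems 2.1 and 2.2.

The first case covers every subcritical sum $-u+\sum c_j|u|^{p_j-1}u$ with $c_j>0$ and $p_j>1$. It also covers the cubic–quintic nonlinearity $-\omega u+u^3-u^5$ for all $0<\omega<\frac3{16}$, and the saturable nonlinearity $-u+\mu u^3/(1+u^2)$ for $\mu>1$. In the plane, $u(u^2-1)(u^2-9)(u^2-16)$ belongs to the second.

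### Part I: multiplicity

Bound states with a prescribed number of nodes were constructed by Jones and Küpper [13] and by McLeod, Troy and Weissler [16], and on manifolds by Badalucco [3]. The closest predecessor of our multiplicity theorem is due to Cortázar, García-Huidobro and Herreros [8]. They obtain several bound states with the same number of nodes for suitable potentials with several local maxima. Here a single barrier in a fixed $f$ forces $B(k)\to\infty$. The mechanism, alternate capture into the wells on the two sides of a separatrix, is familiar from averaging theory [2].

### Part II: uniqueness

Uniqueness of the ground state is classical [14, 17]. After the partial results [1, 7, 9] on nodal states, Tang [18] proved the conjecture for $f=|u|^{p-1}u-u$ and $n\ge3$. Other explicit families followed: logarithmic [15], sublinear [19], double-power [12], cubic-like [5] and mixed-power [6]. Badalucco [3] carried Tang's theorem to warped products that satisfy two global structural conditions, called $(\Phi)$ and (H). He leaves open how large the class of admissible $f$ is. We comment on three points.

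First, these results rest on the explicit form of $f$ or on global differential inequalities for $f$ and $g$. Ours uses neither. For focusing $f$, the absence of barriers is exactly the sign condition under which *existence* is proved in [3, 16].

Second, our theorem says nothing about small $k$, and its threshold is not explicit. Some threshold is needed. Dávila, del Pino and Guerra [10] found three ground states in $\mathbb R^3$ for nonlinearities $-u+u^p+\lambda u^q$, which have no barrier.

Third, a solution with many nodes nearly conserves an adiabatic invariant. This idea is classical [2], and was applied to oscillating radial solutions in [11]. Uniqueness requires more: we must control the derivative with respect to $\alpha$ over an unbounded number of oscillations, up to the separatrix, where averaging breaks down. This control is the main new step. The reduction of uniqueness to one sign at infinity is the usual one [14, 18], and we use it in the form of the tail criterion of [3].

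### Organization

Section 2 states the results. Sections 3 and 4 count zeros, and Section 5 proves multiplicity. Sections 6–8 follow the linearized equation along a bound state, and Section 9 proves uniqueness.

# Part I. Counting zeros, and multiplicity

## 2. Setting, hypotheses and the main theorems

Put $G(r)=\int_1^rg$, $a=(1/g)'$ and $a_0=1/(n-1)$. In the focusing case put
$$\beta=\frac{p-1}{p+3}.$$
The subcriticality in (f2) is then equivalent to $\beta<a_0$. Throughout the paper we assume (f1)–(f3) and the following.

- **(G1)** $g\in C^1((0,\infty))$ is positive, and $rg\to n-1$, $a\to a_0$ as $r\to0$.
- **(G2)** As $r\to\infty$, either $a\to a_\infty\in(0,\infty)$ (*polynomial end*), or $g\to g_\infty\in(0,\infty)$ and $a\to0$ (*exponential end*).
- **(G3)** If the end is exponential, $f$ is focusing. If $f$ is focusing, then $p>1$ unless $g=(n-1)/r$, and $\beta<a_\infty$ when the end is polynomial.

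These hypotheses hold on $\mathbb R^n$ for every $f$ satisfying (f1)–(f3). They imply
$$g\ge \frac c{1+r},\qquad |g'|\le Cg^2,\qquad g\le C\ \text{ on }[1,\infty),$$
and $g\le C/r$ for a polynomial end. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $f$ and $g$.

Let $\Lambda=\sup F$. In the defocusing case let $L$ be the smallest positive point with $F(L)=\Lambda$. In the focusing case $\Lambda=\infty$, and we put $L=\infty$. Write $v=\partial_\alpha u$, and let $N(\alpha)$ be the number of zeros of $u$.

**Theorem 2.1 (Multiplicity).** *If the end is polynomial and $f$ has $m\ge1$ barriers, then $B(k)\ge ck^m$ for all large $k$.*

**Theorem 2.2 (Uniqueness).** *If $f$ has no barrier, there is $k_0$ such that $B(k)=1$ for $k\ge k_0$. The initial values $\alpha_k$ of these bound states increase to $L$, and $N=k+1$ on $(\alpha_k,\alpha_{k+1}]$. At each $\alpha_k$ one has $|v(r)|\to\infty$, so the linearized operator has no radial kernel.*

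**Remark 2.3.** For a $C^2$ warping function with $\psi(0)=0$, $\psi'(0)=1$ and $\psi'>0$, we have $(n-1)a=1-\psi\psi''/\psi'^2$, so (G1) holds. The end is polynomial with $a_\infty=a_0$ if $\psi\psi''/\psi'^2\to0$, as on asymptotically conical manifolds. It is exponential if $\psi'/\psi\to\sigma>0$ and $\psi''/\psi\to\sigma^2$, as on hyperbolic space. In between, $\psi$ is restricted only by $\psi'>0$.

### 2.1. Elementary properties

It is standard that (1.1) has a unique local solution, of class $C^1$ in $\alpha$. The energy
$$E=\tfrac12u'^2+F(u),\qquad E'=-gu'^2,$$
decreases strictly along nonconstant solutions. A solution with $\alpha\ge L$ cannot enter $\{|u|<L\}$, so we take $0<\alpha<L$. Then $u$ is global and bounded, with $|u|<L$.

The zeros $z_1<z_2<\cdots$ and the critical points of a nonconstant solution are nondegenerate. Since $E$ decreases, $u$ never returns to a value taken at a critical point. Hence there is no critical point in $(0,z_1)$, and there is exactly one in each *arc* $[z_j,z_{j+1}]$. By a *piece* we mean any interval with no zero of $u$ in its interior.

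By (f2) and (f3) there are finitely many barriers $s_1<\dots<s_m$. Put $s_0=0$, $s_{m+1}=L$ and $\lambda_i=F(s_i)$, so that $0=\lambda_0<\dots<\lambda_{m+1}=\Lambda$. For $0\le i\le m$ let $b_i=\inf\{s>0:F(s)>\lambda_i\}$. The point $b_i$ is not a strict local extremum of $F$, so $f(b_i)>0$ by (f3). The next zero of $f$, if there is one, is $s_{i+1}$. Thus
$$F\le\lambda_i\ \text{ on }[0,b_i],\qquad f>0\ \text{ on }[b_i,s_{i+1}).\tag{2.1}$$

For $1\le i\le m+1$, the region
$$\mathcal D_i=\{(u,u'):|u|<s_i,\ E<\lambda_i\}$$
is forward invariant. Let $\mathcal O_i$ be the open set of those $\alpha\in(0,L)$ whose solution enters $\mathcal D_i$. Then $\mathcal O_1\subset\dots\subset\mathcal O_{m+1}=(0,L)$. Let $N_i(\alpha)$ be the number of zeros at which $E>\lambda_i$, so that $N_0=N$.

Fix $\delta>0$ such that $f'<0$ on $[0,\delta]$, and also on $[L-\delta,L]$ if $L<\infty$. Following [3], a *band crossing* is an interval $[t,t']$ on which $E\ge0$ and $|u|$ runs from $\delta/2$ to $\delta$, or back. On such an interval $|u'|\ge c$. Hence $t'-t\le C$ and
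$$E(t)-E(t')\ge c\inf_{[t,t']}g\ge\frac c{1+t}.\tag{2.2}$$
Every arc contains a band crossing.

## 3. Passage times and no gaps

This section adapts the dissipation arguments of [3, 16] to every level $\lambda_i$. Fix $0\le i\le m$.

**Lemma 3.1 (Passage times).** *Let $\mathcal I\subset[1,\infty)$ be a piece on which the solution lies in $\mathcal D_{i+1}$ and $\lambda_i<E\le\bar E<\infty$. The following hold with $C=C(\bar E)$.*

1. *The function $u$ has at most one critical point in $\mathcal I$, and the energy lost on $\mathcal I$ is at most $C\sup_{\mathcal I}g$.*
2. *If $\lambda_i+e\le E\le\lambda_{i+1}-e$ on $\mathcal I$, with $0<e\le1$, then $|\mathcal I|\le C/\sqrt e$.*

*Proof.* We may take $u\ge0$. By (2.1), every critical point has $u>b_i$ and is a strict maximum, so there is at most one. Since $u$ and $u'$ are bounded, so are $\int_{\mathcal I}|u'|$ and $\int_{\mathcal I}u'^2$. This gives (1).

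Where $u\le b_i$ we have $|u'|\ge\sqrt{2e}$, so this set has measure at most $C/\sqrt e$. The set where $u\ge b_i$ is an interval $\mathcal I'$, and $f(u)\ge c\sqrt e$ there. This is clear if $s_{i+1}=\infty$. Otherwise $s_{i+1}$ is a simple zero of $f$, and $f(u)^2\ge c(\lambda_{i+1}-F(u))\ge ce$. Integrating (1.1) over $\mathcal I'$ gives
$$c\sqrt e\,|\mathcal I'|\le2\sup|u'|+C\int_{\mathcal I}|u'|\le C.\qquad\square$$

**Lemma 3.2 (Width of a critical layer).** *Let $\lambda\in\{\lambda_i,\lambda_{i+1}\}$ be finite, and let $c_0>0$ and $t\ge2$. Let $\mathcal I\subset[t/2,2t]$ be an interval on which the solution lies in $\mathcal D_{i+1}$ and*
$$E>\lambda_i,\qquad c_0/t\le|E-\lambda|\le e,$$
*where $e\le\min\{1,\frac12(\lambda_{i+1}-\lambda_i)\}$. Then $|\mathcal I|\le C\sqrt e\,t$, with $C=C(c_0)$.*

*Proof.* Cut $\mathcal I$ at the zeros of $u$. Number the pieces starting from the end at which $|E-\lambda|$ is smallest. By (2.2), each arc changes $E$ by at least $c/t$. Thus $|E-\lambda|\ge cj/t$ on the $j$-th piece, and there are at most $Cet$ pieces. Lemma 3.1 gives
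$$|\mathcal I|\le C\sum_{j\le Cet}\sqrt{t/j}\le C\sqrt e\,t.\qquad\square$$

**Lemma 3.3 (No late crossings).** *There is $e_0\in(0,\lambda_{i+1}-\lambda_i)$ with the following properties.*

1. *Every solution with $\alpha\in\mathcal O_{i+1}$ eventually satisfies $E<\lambda_i+e_0$.*
2. *Suppose that at some $R\ge1$ the solution lies in $\mathcal D_{i+1}$ and $E(R)\le\lambda_i+e_0$. Then there is no band crossing $[t,t']$ with $t\ge2R$ and $E(t')\ge\lambda_i$.*

*Proof.* A crossing as in (2) gives $c/t\le E-\lambda_i\le e_0$ on $[t/2,t]$. Lemma 3.2 then gives $t/2\le C\sqrt{e_0}\,t$, which is false for small $e_0$.

If (1) failed, Lemma 3.1 would give infinitely many zeros with bounded gaps. By (2.2) the total loss of energy would be infinite. $\square$

We call $\alpha$ a *transition point of level $i$ and index $j\ge1$* in two cases:

- $i\ge1$ and $E(z_j)=\lambda_i$;
- $i=0$ and the solution is a bound state with $j-1$ nodes.

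**Proposition 3.4 (No gaps).** *The function $N_i$ is finite on $\mathcal O_{i+1}$. Near a transition point of level $i$ and index $j$, it takes only the values $j-1$ and $j$. Near every other point of $\mathcal O_{i+1}$ it is constant. A solution with $\alpha\in\mathcal O_1$ is either a bound state or has $E<0$ eventually.*

*Proof.* Fix $\hat\alpha\in\mathcal O_{i+1}$. By Lemma 3.3(1) and continuous dependence, for each large $R$ the conclusion of Lemma 3.3(2) holds for all $\alpha$ near $\hat\alpha$.

Let $i\ge1$. A zero $z$ with $E(z)\ge\lambda_i$ is preceded by a band crossing that starts after $z-C$, because $|u'|\ge\sqrt{2\lambda_i}$ wherever $|u|\le\delta$ and $r\le z$. Hence the zeros counted by $N_i$ stay in a fixed bounded interval. There the zeros and their energies depend continuously on $\alpha$, and the claim follows.

Let $i=0$. If the energy of $u(\cdot,\hat\alpha)$ becomes negative, so does that of nearby solutions, and $N$ is constant near $\hat\alpha$. Suppose instead that $E>0$ everywhere. No arc lies beyond $2R$, so there are finitely many zeros, and $u$ is eventually monotone by Lemma 3.1.

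The limit of $u$ is a zero of $f$ in $(-s_1,s_1)$ at which $F\ge0$. By (2.1) and (f3) it is $0$, so $u$ is a bound state, say with $k$ nodes. Take $2R$ beyond its last zero. Nearby solutions have $k$ zeros in $[0,2R]$ and at most one afterward. $\square$

## 4. The scaled limit

Let $f$ be focusing and put $f_A(t)=f(At)/f(A)$. By (f2), as $A\to\infty$,
$$f_A\to|t|^{p-1}t\ \text{ in }C_{\rm loc}(\mathbb R)\cap C^1_{\rm loc}(\mathbb R\setminus\{0\}),\qquad \frac{Af(A)}{F(A)}\to p+1.\tag{4.1}$$
Since $f$ eventually increases to infinity, also $\int_{-\eta}^\eta|f_A'|\to2\eta^p$ for every $\eta>0$. Consequently, if $U_A\to U$ in $C^1$ on a compact interval and the zeros of $U$ are simple, then
$$f_A'(U_A)\to p|U|^{p-1}\quad\text{in }L^1.\tag{4.2}$$

Let $W$ solve the Lane–Emden problem
$$W''+\frac{n-1}sW'+|W|^{p-1}W=0,\qquad W(0)=1,\quad W'(0)=0.$$
The Pohozaev identity reads
$$\Big[s^n\Big(W'^2+\tfrac2{p+1}|W|^{p+1}\Big)+(n-2)s^{n-1}WW'\Big]'=\Big(\tfrac{2n}{p+1}-n+2\Big)s^{n-1}|W|^{p+1}.$$
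It shows that $\zeta_j^nW'(\zeta_j)^2$ is positive and increasing along the zeros $\zeta_j$ of $W$. In particular the zeros are simple. This makes $W$ unique also for $p<1$, as one sees by using $W$ as the independent variable near a zero.

There are infinitely many zeros. For subcritical $p>1$ this is classical [13, 16]. For $p\le1$ it follows from $|W|\le1$ and Sturm comparison with Bessel's equation. Moreover,
$$\zeta_j^{-1}|W'(\zeta_j)|^{-\frac{p-1}{p+1}}\to0\qquad(j\to\infty).\tag{4.3}$$
For $p\le1$ this holds because $W'$ is bounded. For $p>1$ it follows from $|W'(\zeta_j)|\ge c\zeta_j^{-n/2}$ and $n(p-1)<2(p+1)$.

**Lemma 4.1.** *Let $f$ be focusing and $\mu=(f(\alpha)/\alpha)^{1/2}$. As $\alpha\to\infty$,*
$$\alpha^{-1}u(s/\mu)\to W(s),\qquad v(s/\mu)\to W(s)+\tfrac{p-1}2sW'(s)\qquad\text{in }C^1_{\rm loc}([0,\infty)).$$

*Proof.* The function $U(s)=\alpha^{-1}u(s/\mu)$ satisfies $|U|\le1$ and
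$$U'(s)=-\int_0^se^{G(t/\mu)-G(s/\mu)}f_\alpha(U(t))\,dt.$$
The kernel is at most $1$. It tends to $(t/s)^{n-1}$, since either $p>1$ and $\mu\to\infty$, or $g=(n-1)/r$. The first limit follows from (4.1) and the Arzelà–Ascoli theorem.

The rescaled variation solves the corresponding linear integral equation, with coefficient $f_\alpha'(U)$. By (4.2) and Gronwall's lemma, it converges to the solution of the linearized Lane–Emden equation with data $(1,0)$. By scaling, this solution is $W+\frac{p-1}2sW'$. $\square$

**Lemma 4.2.** *In both the focusing and the defocusing case, $N_m(\alpha)\to\infty$ as $\alpha\to L$.*

*Proof.* In the focusing case, Lemma 4.1 shows that for each $j$ the zero $z_j$ exists for large $\alpha$, and that $E(z_j)\to\infty$.

In the defocusing case the end is polynomial, and $E(R)\to\Lambda$ for each fixed $R\ge1$. Afterward the energy falls below $\lambda_m+e_0$, and on the way it loses at most $C/R$ per piece. Hence $\liminf N_m\ge cR-1$ for every $R$. $\square$

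## 5. Proof of the multiplicity theorem

In this section the end is polynomial and $1\le i\le m$.

**Lemma 5.1.** *There is $C_*\ge1$ such that $N_{i-1}\le C_*j$ at every transition point of level $i$ and index $j$.*

*Proof.* Write $z=z_j$, so that $E(z)=\lambda_i$. We take the same $e_0$ in Lemma 3.3 for all levels.

*Step 1: $z\le Cj$.* We may assume that $z$ is large. A band crossing takes place in $[z-C,z]$. If $E(z/3)\le\lambda_i+e_0$, the solution would lie in $\mathcal D_{i+1}$ at $z/3$, since it vanishes later. This contradicts Lemma 3.3(2). So the energy falls from $\lambda_i+e_0$ to $\lambda_i$ within $[z/3,z]$. It does so in at most $j$ pieces, each of which loses at most $C/z$. Thus $e_0\le Cj/z$.

*Step 2: $N_{i-1}\le j+C(1+z)$.* After $z$ the solution lies in $\mathcal D_i$. Define $R>z$ by $E(R)=\lambda_{i-1}+e_0$. We claim that $R\le C(1+z)$.

Put $t=z+C_1$ with $C_1$ a large constant, and suppose $R\ge2t$. A band crossing takes place in $[z,t]$, so $\lambda_i-E\ge c/t$ on $[t,R]$. Lemma 3.2, applied on $[t,2t]$, gives $\lambda_i-E(2t)\ge c$. By Lemma 3.1, the zeros in $[2t,R]$ then have bounded gaps. The energy lost there is therefore at least $c\log(R/t)-C$, which proves the claim.

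By Lemma 3.3(2), at most one zero counted by $N_{i-1}$ lies beyond $2R+2$. Each arc in $[z,2R+2]$ loses at least $c/(1+z)$, so there are at most $C(1+z)$ such arcs. $\square$

**Lemma 5.2.** *Let $K$ be a component of $\mathcal O_{i+1}$ on which $N_i$ is unbounded. For every integer $j>\min_KN_i$ there is a component $K_j\subset K$ of $\mathcal O_i$ such that*
$$\min_{K_j}N_{i-1}\le C_*j,\qquad\sup_{K_j}N_{i-1}=\infty.$$
*These components are distinct for distinct $j$.*

*Proof.* The set $\{N_i\le j-1\}$ has a boundary point in the interval $K$. By Proposition 3.4, it is a transition point of index $j$. This point belongs to $\mathcal O_i$. Let $K_j$ be its component in $\mathcal O_i$. The first inequality is then Lemma 5.1.

Since $s_i\notin\mathcal O_i$, every $\alpha\in K_j$ exceeds $s_i$. Its solution must cross $s_i$, so $F(\alpha)>\lambda_i$ and $\alpha>b_i$. The time $t(\alpha)$ at which $E=\lambda_i$ is therefore well defined and continuous on $K_j$. At that time $|u|<s_i$, and hence $u'\ne0$. It follows that the number of critical points in $(0,t(\alpha))$ is constant on $K_j$. It equals $j-1$ at the transition point, so the $K_j$ are distinct.

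Let $\alpha$ tend to the left endpoint $\hat\alpha\ge b_i$ of $K_j$. Then $t(\alpha)\to\infty$. Otherwise $u(\cdot,\hat\alpha)$ would have $E=\lambda_i$ and $|u|\le s_i$ at a finite time. It cannot reach the equilibria $(\pm s_i,0)$, so it would enter $\mathcal D_i$, although $\hat\alpha\notin\mathcal O_i$.

After $t(\alpha)$ the energy falls from $\lambda_i$ to $\lambda_{i-1}+e_0$, losing at most $C/t(\alpha)$ per piece. Thus $N_{i-1}(\alpha)\to\infty$. $\square$

*Proof of Theorem 2.1.* On $\mathcal O_{m+1}=(0,L)$, the function $N_m$ has minimum $0$, and it is unbounded by Lemma 4.2. Take integers
$$j_m\ge1,\quad j_{m-1}>C_*j_m,\quad\dots,\quad j_1>C_*j_2,\qquad\text{with }C_*j_1\le k.$$
Applying Lemma 5.2 $m$ times gives a component of $\mathcal O_1$ on which $\min N\le k$ and $\sup N=\infty$. Different tuples give different components. Each such component contains a boundary point of $\{N\le k\}$, which is a $k$-node bound state by Proposition 3.4.

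For large $k$, every choice of integers $j_i\in[(3C_*)^{-i}k,\,2(3C_*)^{-i}k]$ is admissible. This gives at least $ck^m$ tuples. $\square$

# Part II. Uniqueness in the absence of barriers

## Overview of Part II

From now on $m=0$. We must show that $N$ jumps upward at every bound state with $\alpha$ close to $L$. This is a sign condition on the Wronskian of $v$ with the decaying solution $w$ of the linearized equation. The sign of a Wronskian can be read at any point, and we read it at one zero of $u$, the *matching zero*.

Here is the informal reason why the shape of $f$ does not matter. Let $I(E)$ be the action of an undamped arc. Along a solution on $\mathbb R^n$, the quantity $\mathcal J=r^{n-1}I(E)$ is nearly constant, and each arc loses the energy $(n-1)I/r$. So the number of zeros that remain when the energy equals $E$ is about
$$a_0\,\mathcal J^{a_0}\int_0^EI^{-1-a_0}.$$
This increases with $\mathcal J$ for every $f$. The variations of $\mathcal J$ and of this count are the quantities $P$ and $Q$ of Section 6. Sections 7 and 8 find their signs for $v$ and $w$.

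## 6. The variation equation from one zero to the next

For a solution $y$ of
$$\mathcal Ly:=y''+gy'+f'(u)y=0,$$
put $\Omega=u'y'-u''y$. Since $\mathcal Lu'=-g'u'$,
$$(e^G\Omega)'=g'e^Gu'y.\tag{6.1}$$
At a zero $z$ of $u$ we also use
$$\xi=-\frac y{u'},\qquad X=g\,\xi,\qquad Y=\frac\Omega E.$$
For $y=v$, the numbers $\xi$ and $\Omega$ are the derivatives of $z$ and $E(z)$ with respect to $\alpha$. For two solutions $v$ and $w$,
$$g\,(vw'-v'w)=X_w\Omega_v-X_v\Omega_w\qquad\text{at every zero of }u.\tag{6.2}$$

For $0<E<\Lambda$, define $A=A(E)\in(b_0,L)$ by $F(A)=E$, and set
$$I(E)=2\int_0^A\sqrt{2(E-F)},\qquad T=I',\qquad\vartheta=\frac I{ET},\qquad\kappa=-\frac{ET'}T.$$
Thus $T$ is the length of an arc of energy $E$ of the equation $u''+f(u)=0$, and $I=\int u'^2$ over that arc. The function $T$ is $C^1$, by smooth dependence on initial data.

**Lemma 6.1 (One arc).** *In the focusing case, as $E\to\infty$,*
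$$T\asymp \frac A{\sqrt E},\qquad\vartheta\to1+\beta,\qquad\kappa\to\frac\beta{1+\beta}.\tag{6.3}$$
*Let $z$ be a zero whose energy $E$ lies in a fixed compact subset of $(0,\Lambda)$ or, in the focusing case, in a fixed half-line $[E_0,\infty)$ with $E_0>0$. Put $x=G(z)$ and $\varepsilon=g(z)T(E)$. If $\varepsilon$ is small, there is a next zero $z_+$, and the values there satisfy*
$$\begin{aligned}
x_+-x&=\varepsilon+o(\varepsilon),\qquad\qquad\log(E_+/E)=-\varepsilon\vartheta+o(\varepsilon),\\
X_+-X&=\varepsilon\,(-aX-\kappa Y)+o(\varepsilon)(|X|+|Y|),\\
Y_+-Y&=\varepsilon\,\big(a\vartheta X+(\vartheta-1)Y\big)+o(\varepsilon)(|X|+|Y|).
\end{aligned}\tag{6.4}$$
*Here $a=a(z)$, and the errors are uniform in $z$ and $E$ as $\varepsilon\to0$.*

*Proof.* *Step 1: compactness.* Put $\tau=A/\sqrt{2E}$ and $u(z+\tau s)=\pm AU(s)$. Then
$$U''+\tau g(z+\tau s)U'+\frac{Af(AU)}{2E}=0,\qquad U(0)=0,\quad U'(0)=1.$$
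Let $y_1$ solve $\mathcal Ly_1=0$ with $y_1(z)=0$ and $y_1'(z)=1/u'(z)$.

Consider a sequence with $\tau g(z)\to0$ along which $E$ converges, possibly to $\infty$. Since $a$ is bounded, the rescaled damping tends to $0$ on bounded intervals. By (4.1) and (4.2), $U$ and the rescaled $y_1$ converge in $C^1$ to their counterparts for an undamped equation. When $E\to\infty$, the nonlinearity of that equation is $\frac{p+1}2|U|^{p-1}U$. Hence $z_+$ exists, and the quantities
$$\frac{z_+-z}\tau,\qquad\frac1{E\tau}\int_z^{z_+}u'^2,\qquad-\frac E\tau\,\frac{y_1(z_+)}{u'(z_+)}$$
converge to their values for the limit equation.

The same argument applies with $g$ replaced by $0$. In that case the three quantities are exactly $T/\tau$, $I/(E\tau)$ and $ET'/\tau$. This shows that $T\asymp\tau$. It also proves (6.3), because $I$ is a multiple of $E^{1/(1+\beta)}$ for the pure power. Comparing the damped and undamped cases, we obtain uniformly
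$$z_+-z=T(1+o(1)),\qquad\int_z^{z_+}u'^2=I(1+o(1)),\qquad-\frac{y_1(z_+)}{u'(z_+)}=T'+o(T/E).$$
On the arc we also have $u'=O(\sqrt E)$ and $y_1=O(T/\sqrt E)$.

*Step 2: the expansion.* As a function of $x\in\mathbb R$, $a$ is continuous with finite limits at $\pm\infty$, so it is uniformly continuous. Hence, on the arc,
$$g=g(z)(1+O(\varepsilon)),\qquad g'=-g(z)^2(a+o(1)).$$
This gives the first line of (6.4), and $g(z_+)/g(z)=1-\varepsilon a+o(\varepsilon)$.

Write $y=-\xi u'+\Omega y_1+\xi y_2$, where $\xi$ and $\Omega$ are the values at $z$, and where $\mathcal Ly_2=-g'u'$ with zero data at $z$. In the rescaled variables, Gronwall's lemma gives $y_2=O(\varepsilon^2\sqrt E)$. Evaluating at $z_+$, we find
$$\xi_+=(1+O(\varepsilon^2))\,\xi+(T'+o(T/E))\,\Omega,$$
which gives the formula for $X_+$. Inserting the same decomposition in (6.1), we find
$$e^{x_+-x}\,\Omega_+=(1+O(\varepsilon^2))\,\Omega+\varepsilon\vartheta E\,(a+o(1))X.$$
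Division by $E_+$ gives the formula for $Y_+$. $\square$

For a polynomial end put $\Psi(E)=\int_0^EI^{-1-a_\infty}$. This function is increasing and Lipschitz, because $I\ge I(0^+)>0$. At a zero define
$$P=X+\frac TI\,\Omega,\qquad Q=I^{-1-a_\infty}\Omega+a_\infty\Psi P.\tag{6.5}$$

**Lemma 6.2 (Two almost conserved quantities).** *Let the end be polynomial. Let $z$ and $z'$ be zeros of $u$ with energies in a fixed compact interval of $(0,\Lambda)$. Then, as $\min\{z,z'\}\to\infty$,*
$$|(P,Q)(z')-(P,Q)(z)|=o(1)\,|(P,Q)(z)|.$$

*Proof.* On the arcs between $z$ and $z'$ we have $\varepsilon\to0$, and we may replace $a$ by $a_\infty$. Up to the errors in (6.4), the increments over one arc are
$$\Delta E=-\varepsilon\frac IT,\qquad\Delta X=\varepsilon\Big(\frac{T'}T\Omega-aX\Big),\qquad\Delta\Omega=\varepsilon\Big(a\frac ITX-\Omega\Big).$$
Since $I'=T$, it follows to the same order that
$$\Delta\frac TI=\varepsilon\Big(\frac TI-\frac{T'}T\Big),\qquad\Delta(I^{-1-a}\Omega)=\varepsilon a\frac{I^{-a}}TP,\qquad\Delta\Psi=-\varepsilon\frac{I^{-a}}T.$$
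The terms of order $\varepsilon$ therefore cancel in $\Delta P$ and in $\Delta Q$. On the given range of energies $|(P,Q)|\asymp|(X,Y)|$, so both increments are $o(\varepsilon)|(P,Q)|$. The sum of the $\varepsilon$ over all the arcs is bounded, because each arc lowers $\log E$ by at least $c\varepsilon$. The discrete Gronwall lemma concludes the proof. $\square$

## 7. Large energies

**Proposition 7.1.** *Let $f$ be focusing. There are $E_1,c>0$ with the following property. For large $\alpha$ there is a first zero $\hat z$ with $E(\hat z)<E_1$. It satisfies $E(\hat z)\ge E_1/2$, and $\hat z\to\infty$ as $\alpha\to\infty$. At this zero,*
$$Y_v>0,\qquad Y_v\ge c|X_v|,$$
*and $P_v>0$ if the end is polynomial.*

*Proof.* Put $J=X+Y/(1+\beta)$ and $h=x_+-x$. By (6.3) and (6.4), for each $\eta>0$ there are $E_1$ and $\varepsilon_1$ with the following property. Whenever $E\ge E_1$ and $\varepsilon\le\varepsilon_1$, we have $h\le\eta$ and
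$$J_+=J+\rho_1,\qquad X_+=X+h\big(-\beta J+(\beta-a)X\big)+\rho_2,\tag{7.1}$$
$$|\rho_1|+|\rho_2|\le\eta h(|J|+|X|),\qquad\big|\log(\varepsilon_+/\varepsilon)-h(\beta-a)\big|\le\eta h.\tag{7.2}$$

*Step 1: the limit system.* The recursion (7.1) is a perturbed Euler scheme, in the variable $x$, for
$$\dot J=0,\qquad\dot X=-\beta J+(\beta-a(x))X.\tag{7.3}$$
Consider the following cones, with the origin removed:
$$\mathcal K_0=\Big\{\Big|X+\frac{\beta J}{a_0-\beta}\Big|\le J\Big\},\qquad
\mathcal K_\infty=\begin{cases}\Big\{\Big|X+\dfrac{\beta J}{a_\infty-\beta}\Big|\le\dfrac{a_\infty J}{2(a_\infty-\beta)}\Big\}&\text{(polynomial end)},\\[2ex]\{|J|\le-X/2\}&\text{(exponential end)}.\end{cases}$$
When $a$ is a constant larger than $\beta$, the ratio $X/J$ is attracted to $-\beta/(a-\beta)$. When $a=0<\beta$, the ratio $q=-J/X$ solves $\dot q=-\beta q(1+q)$. Hence there are $x_0<x_1$ such that (7.3) points into $\mathcal K_0$ for $x\le x_0$ and into $\mathcal K_\infty$ for $x\ge x_1$, strictly and uniformly. We may also assume that $a-\beta\ge c$ for $x\le x_0$ and, if the end is polynomial, for $x\ge x_1$.

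The system (7.3) has the solution $J=1$,
$$X_*(x)=-\beta\int_{-\infty}^x\exp\Big(-\int_s^x(a-\beta)\Big)ds.$$
As $x\to\infty$, $X_*$ tends to $-\beta/(a_\infty-\beta)$ for a polynomial end and to $-\infty$ for an exponential end. After increasing $x_1$, the vector $(1,X_*(x_1))$ is therefore interior to $\mathcal K_\infty$.

A solution with $J=1$ that lies in $\mathcal K_0$ at $x_0$ differs from $X_*$ at $x_1$ by at most $C\exp(-\int_{x_0}^{x_1}(a-\beta))$. After decreasing $x_0$, the flow from $x_0$ to $x_1$ thus maps $\mathcal K_0$ into the interior of $\mathcal K_\infty$.

These properties pass to (7.1) when $\eta$ is small. Near the boundary of a cone, the inward drift dominates the error. Away from the boundary, one step is too short to leave the cone. On the fixed interval $[x_0,x_1]$, Euler's scheme converges. We fix such an $\eta$, then $\varepsilon_1$, and then a large $E_1$.

*Step 2: the first zeros.* For fixed $j$, Lemma 4.1 shows that at $z_j$
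$$\alpha\,(X_v,Y_v)\to\Big(-\frac{(n-1)(p-1)}2,\ p+1\Big)\qquad(\alpha\to\infty).$$
This vector has
$$J=\frac{p+3}2\Big(1-\frac\beta{a_0}\Big)>0,\qquad\frac XJ=-\frac\beta{a_0-\beta},$$
so it lies on the axis of $\mathcal K_0$. If $p>1$, then $z_j\to0$, and we start in $\mathcal K_0$ with $x\le x_0$. If $p\le1$, then $a\equiv a_0$. In that case the vector is interior to $\mathcal K_\infty$, and this cone is preserved for all $x$.

By (4.1), $A(E(z_j))/\alpha\to\big(\frac{p+1}2W'(\zeta_j)^2\big)^{1/(p+1)}$. With (6.3) this gives
$$\limsup_{\alpha\to\infty}\varepsilon(z_j)\le C\zeta_j^{-1}|W'(\zeta_j)|^{-\frac{p-1}{p+1}}.$$
By (4.3), we can make the starting value of $\varepsilon$ arbitrarily small by taking $j$ large and then $\alpha$ large.

*Step 3: $\varepsilon$ remains small.* Fix any $x_2\ge x_1$, and follow the zeros as long as $E\ge E_1$. By (7.2), $\varepsilon$ decreases while $x\le x_0$, and it grows by at most a factor $C(x_2)$ until $x$ first exceeds $x_2$. So it is as small as we like up to that point.

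Beyond $x_2$, $\varepsilon$ decreases if the end is polynomial. If the end is exponential, then $p>1$ and $T(E)\to0$ as $E\to\infty$, so $\varepsilon\le CT(E)\le\varepsilon_1$ by the choice of $E_1$. In both cases the recursion continues until $\hat z$. This zero exists by Proposition 3.4, and $E(\hat z)\ge E_1/2$ by (6.4).

If $G(\hat z)\le x_2$, then $\varepsilon(\hat z)$ would be bounded below in terms of $x_2$ and $E_1$. This is impossible for large $\alpha$. Since $x_2$ is arbitrary, $\hat z\to\infty$.

*Step 4: conclusion.* At $\hat z$ the vector $(J_v,X_v)$ lies in $\mathcal K_\infty$. On this cone,
$$Y=(1+\beta)(J-X)\ge c(|J|+|X|).$$
For a polynomial end also $J\ge c(|X|+|Y|)$. Hence $P=X+Y/\vartheta(E)>0$ when $E_1$ is large, by (6.3). $\square$

## 8. Tail behavior and the critical layers

Lemma 6.1 does not apply near the energy $0$, or near $\Lambda$ in the defocusing case, because the arcs become long. We treat these two layers together. The first lemma gives the data with which they are entered.

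**Lemma 8.1 (The tail and the plateau).**

1. *Let $u$ be a bound state, let $r_*$ be the last point where $|u|=\delta$, and suppose $r_*\ge1$. There is a solution $w$ of $\mathcal Lw=0$ that has the sign of $u$ on $[r_*,\infty)$, with $w,w'\to0$. At $r_*$,*
$$|u'|\asymp1,\qquad E\ge cg,\qquad|\Omega_w|\le C|w|\sup_{r\ge r_*}|g'|.$$
2. *Let $L<\infty$, let $\alpha$ be close to $L$, and let $r_*$ be the first point where $u=L-\delta$. Then $r_*\to\infty$ as $\alpha\to L$, and at $r_*$,*
$$-u'\asymp1,\qquad v>0,\qquad\Lambda-E\ge c/r_*,\qquad|\Omega_v|\le Cv/r_*^2.$$

*Proof.* (1) Take $u>0$ on the tail. There, both (1.1) and $\mathcal Lw=0$ have the form $y''+gy'=qy$, with $c\le q\le C$ and $0<g\le C$. Such an equation has a positive nonincreasing solution.

For any such solution, $\sigma=-y'/y$ solves $\sigma'=\sigma^2-g\sigma-q$. It stays between two positive constants, since otherwise it would blow up or become negative. This defines $w$, and it gives $-u'\asymp u$, $-w'\asymp w$ and $|\Omega_w|\le C|u'|w$.

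The function $e^G|u'|$ decreases, and $w$ decays at a uniform exponential rate. Integrating (6.1) from $r_*$ to $\infty$ therefore gives the bound on $\Omega_w$. Finally, $E(r_*)\ge\int_{r_*}^{r_*+1}gu'^2\ge cg(r_*)$.

(2) Continuous dependence gives $r_*\to\infty$. On $[0,r_*]$, both $L-u$ and $v$ solve equations of the same form, with positive initial value and zero initial derivative. Their logarithmic derivatives solve $\sigma'=q-g\sigma-\sigma^2$, so they lie between two positive constants for $r\ge2$.

Thus $|\Omega_v|\le C(L-u)v$ on $[2,r_*]$, and $e^G(L-u)v$ grows there at a uniform exponential rate. Integrating (6.1) over $[r_*/2,r_*]$ gives
$$|\Omega_v(r_*)|\le C(e^{-cr_*}+r_*^{-2})\,v(r_*).$$
The energy lost on $[r_*-1,r_*]$ is at least $c/r_*$. $\square$

To follow $\xi$ between the zeros, put
$$D=u'^2+u''^2,\qquad\chi=-\frac{u'y+u''y'}D.$$
With $\mathbf t=(u',u'')$ and $\mathbf n=(-u'',u')$, we have
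$$(y,y')=-\chi\,\mathbf t+\frac\Omega D\,\mathbf n.\tag{8.1}$$
In particular $\xi=\chi-g\Omega/D$ at a zero of $u$. For $r\ge1$ and bounded $u$, we claim that
$$|\chi'|\le|g'||\chi|+C\frac{|\Omega|}D,\qquad|\Omega'|\le(g+|g'|)|\Omega|+|g'|u'^2|\chi|.\tag{8.2}$$
The second inequality follows from (6.1) and (8.1). For the first, write $(y,y')'=\mathsf M(y,y')$ with a bounded matrix $\mathsf M$, and note that $\mathbf t'=\mathsf M\mathbf t-(0,g'u')$. Differentiating (8.1) and taking the scalar product with $\mathbf t$ gives
$$\chi'D=\chi g'u'u''-\frac\Omega D\,\mathbf t\cdot(\mathsf M\mathbf n-\mathbf n').$$
The last term is $O(|\Omega|)$, because $|\mathbf n'|=|\mathbf t'|\le C\sqrt D$.

**Proposition 8.2 (Crossing a critical layer).** *Let the end be polynomial. There are $e_1,C>0$ such that the following hold for bound states with $\alpha$ close to $L$.*

1. *At every zero with $E\le e_1$, we have $X_w>0$ and $|\Omega_w|\le CE\,X_w$.*
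2. *If $L<\infty$, then at every zero with $\Lambda-E\le e_1$, we have $X_v>0$ and $|\Omega_v|\le C(\Lambda-E)X_v$.*

*Proof.* Let $(y,\lambda)$ be $(w,0)$ or $(v,\Lambda)$, and put $e(r)=|E(r)-\lambda|$. Let $r_*$ be the corresponding point of Lemma 8.1. It tends to infinity as $\alpha\to L$, by Proposition 7.1 or Lemma 8.1(2). Moreover $e(r_*)\to0$ by Lemma 3.1(1); in the second case we also use that $E(R)\to\Lambda$ for each fixed $R$.

Let $\mathcal I$ be the interval between $r_*$ and the point where $e=e_1$. It contains all the zeros in question, and $e\ge c/r_*$ on it. For small $e_1$, Lemma 3.2 applied to $\mathcal I\cap[r_*/2,2r_*]$ shows that
$$\mathcal I\subset[r_*/2,2r_*],\qquad|\mathcal I|\le C\sqrt{e_1}\,r_*.\tag{8.3}$$
Here and below the constants are independent of $e_1$.

Next we show that
$$e\le CD\qquad\text{on }\mathcal I.\tag{8.4}$$
By (1.1), $D\ge c(u'^2+f(u)^2)$. If $|u|\le b_0$, then $u'^2\ge2E\ge2e$. If $|u|\ge b_0$ and $\lambda=0$, then $|f(u)|\ge c$. If $|u|\ge b_0$ and $\lambda=\Lambda$, then $f(u)^2\ge c(\Lambda-F(u))\ge ce$. This proves (8.4).

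By Lemma 8.1 and (8.1), we may multiply $y$ by a positive constant so that
$$\chi(r_*)=1,\qquad|\Omega(r_*)|\le C/r_*^2\le Ce(r_*)/r_*.$$
Now move from $r_*$ into $\mathcal I$, so that $e$ increases. Since $|e'|=gu'^2$, as long as $|\chi|\le2$ the second inequality of (8.2) gives
$$|\Omega'|\le\frac C{r_*}\big(|\Omega|+|e'|\big).$$
Gronwall's lemma yields $|\Omega|\le Ce/r_*$. By (8.2) and (8.4), it follows that $|\chi'|\le C/r_*$, and then $|\chi-1|\le C\sqrt{e_1}$ by (8.3). For small $e_1$ these bounds therefore hold on all of $\mathcal I$.

At a zero in $\mathcal I$ we obtain $\xi=\chi+O(r_*^{-2})\ge\frac12$. Hence $X\ge c/r_*$ and $|\Omega|\le CeX$. $\square$

## 9. The tail sign and the staircase

**Theorem 9.1 (The tail sign).** *At every bound state with $\alpha$ sufficiently close to $L$, we have $vw'-v'w>0$.*

*Proof.* The function $e^G(vw'-v'w)$ is constant, so it is enough to find its sign at one zero. Take any sequence of bound states with $\alpha\to L$. It suffices to prove that the sign is positive along a subsequence.

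*Step 1: exponential end.* Let $\hat z$ be the zero of Proposition 7.1, and let $r_*$ be as in Lemma 8.1(1). On $[\hat z,r_*]$ we have $c\le E\le E_1$, and each arc loses at least $c$, by (2.2). Lemma 3.1 then shows that this interval has bounded length. On it $D\ge c$, as in the proof of (8.4), and $g'\to0$ uniformly.

Normalize $\chi_w(r_*)=1$. Then $\Omega_w(r_*)\to0$ by Lemma 8.1, and (8.2) gives $\chi_w\to1$ and $\Omega_w\to0$ on the whole interval. At $\hat z$ we therefore have $X_w\to g_\infty$ and $\Omega_w\to0$. Since $\Omega_v>0$ and $\Omega_v\ge c|X_v|$ there, (6.2) is eventually positive.

*Step 2: polynomial end, the solution $w$.* In the focusing case let $\hat z$ be as before. In the defocusing case $z_1\to\infty$, and Lemma 3.1(1) shows that $E(z_1)\to\Lambda$ and that each later piece loses $o(1)$. In that case let $\hat z$ be the first zero with $E<\Lambda/2$.

In both cases $\hat z\to\infty$, and after extraction $E(\hat z)\to\hat E\in(0,\Lambda)$. Each piece after $\hat z$, the unbounded one included, loses $o(1)$. So every $e\in(0,\hat E)$ is a limit of energies at zeros beyond $\hat z$.

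Multiply $w$ by a positive constant so that $|(P_w,Q_w)|=1$ at $\hat z$, and let $(\bar P,\bar Q)\ne0$ be a subsequential limit. Fix a small $e>0$, and choose zeros whose energies tend to $e$. By Lemma 6.2, $(P_w,Q_w)$ tends to $(\bar P,\bar Q)$ at these zeros too.

The proof of Lemma 3.1 with $g=0$ gives $T(e)\le C/\sqrt e$. Hence Proposition 8.2(1) and (6.5) give, at these zeros,
$$P_w=(1+O(\sqrt e))X_w>0,\qquad|Q_w|\le CeP_w.$$
Thus $\bar P\ge0$ and $|\bar Q|\le Ce\bar P$ for every small $e$. It follows that $\bar Q=0$ and $\bar P>0$. At $\hat z$, (6.5) now gives
$$P_w\to\bar P>0,\qquad I^{-1-a_\infty}\Omega_w\to-a_\infty\Psi(\hat E)\bar P<0.\tag{9.1}$$

*Step 3: polynomial end, the solution $v$.* We claim that eventually
$$P_v>0,\qquad\Omega_v>0\qquad\text{at }\hat z.\tag{9.2}$$
In the focusing case this is Proposition 7.1.

In the defocusing case we repeat Step 2 for $v$, using Proposition 8.2(2) and zeros with energies tending to $\Lambda-e$. The normalized limit $(\tilde P,\tilde Q)$ then satisfies $\tilde P>0$ and $\tilde Q=a_\infty\Psi(\Lambda)\tilde P$. Hence, at $\hat z$,
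$$I^{-1-a_\infty}\Omega_v\to a_\infty\big(\Psi(\Lambda)-\Psi(\hat E)\big)\tilde P>0,$$
which proves (9.2).

Finally, (6.2), (6.5), (9.1) and (9.2) give
$$g\,(vw'-v'w)=P_w\Omega_v-P_v\Omega_w>0\qquad\text{at }\hat z.\qquad\square$$

**Lemma 9.2 (Jumping).** *Let $\hat u=u(\cdot,\hat\alpha)$ be a $k$-node bound state at which $vw'-v'w>0$. Then $|v|\to\infty$. No other $\alpha$ near $\hat\alpha$ gives a bound state. Moreover $N=k$ just below $\hat\alpha$, and $N=k+1$ just above it.*

*Proof.* Take $\hat u>0$ on the tail, the other case being symmetric. Let $y_+$ solve $\mathcal Ly_+=0$ with data $(0,1)$ at $r_*$. Since $-f'(\hat u)\ge c$ and $g$ is bounded on the tail, both $y_+$ and $y_+'$ tend to $+\infty$. Write $v=c_1w+c_2y_+$. The sign of the Wronskian means that $c_2<0$, so $v,v'\to-\infty$.

Choose $R$ such that Lemma 3.3(2) applies to all $\alpha$ near $\hat\alpha$. Then choose $\bar r>\max\{2R,r_*\}$ such that $\hat u<\delta/4$, $v<0$ and $v'<0$ at $\bar r$. For $\alpha\ne\hat\alpha$ close to $\hat\alpha$, the solution $u$ has $k$ zeros in $[0,\bar r]$. At $\bar r$, the difference $d=u-\hat u$ and its derivative both have the sign of $\hat\alpha-\alpha$.

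While $|u|\le\delta$, we have $d''+gd'=qd$ with $q\ge c$. So $d$ and $d'$ keep their sign, and $|d|$ grows until $|u|$ reaches $\delta$. If $\alpha<\hat\alpha$, then $u$ stays positive and reaches $\delta$. If $\alpha>\hat\alpha$, then $u$ decreases to $-\delta$ and vanishes once on the way.

In either case $E<0$ when $|u|$ reaches $\delta$, since otherwise there would be a band crossing beyond $2R$. Hence $u$ has no further zero and does not tend to $0$. $\square$

*Proof of Theorem 2.2.* By Proposition 3.4, the set $\mathcal B$ of initial values of bound states is closed in $(0,L)$, and $N$ is locally constant outside $\mathcal B$. By Theorem 9.1 and Lemma 9.2, there is $\bar\alpha\in(0,L)\setminus\mathcal B$ such that $\mathcal B\cap[\bar\alpha,L)$ is discrete. At each point of this set, $N$ is continuous from the left and jumps up by exactly one.

Since $N\to\infty$ as $\alpha\to L$ by Lemma 4.2, the interval $(\bar\alpha,L)$ contains exactly one $k$-node bound state for each $k\ge N(\bar\alpha)$. Their initial values increase to $L$.

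By Proposition 3.4, $N$ is locally bounded, and it vanishes for $\alpha<b_0$. Hence it is bounded on $(0,\bar\alpha]$. For $k_0=1+\max_{(0,\bar\alpha]}N$, no bound state with $k\ge k_0$ nodes has $\alpha\le\bar\alpha$, so $B(k)=1$.

Finally, every radial solution of the linearized equation that is regular at the origin is a multiple of $v$, and $|v|\to\infty$ by Lemma 9.2. $\square$

The theorem of the introduction is the case $g=(n-1)/r$ of Theorems 2.1 and 2.2.
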